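\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\fl#1{\lfloor #1 \rfloor}
\def\ce#1{\lceil #1 \rceil}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}

\title{\bf Linear Tur\'an numbers of linear cycles:\\
a short proof for all lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it linear Tur\'an number} $ex_L(n,C^r_\ell)$ is the largest size of an
$n$-vertex $r$-uniform hypergraph in which no two edges share two vertices and
no $\ell$ edges form a linear cycle. Collier-Cartaino, Graber, and Jiang proved
that $ex_L(n,C^r_\ell)=O(n^{1+1/\fl{\ell/2}})$ for all fixed $r,\ell\geq 3$,
using one argument for even $\ell$ and a much longer one for odd $\ell$. We give
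a short, self-contained proof that treats both cases at once. It shows that
$ex_L(n,C^r_\ell)\leq (2r\ell)^{r\ell}\,n^{1+1/\fl{\ell/2}}$ for every $n$.
\end{abstract}

\section{Introduction}

By an {\it $r$-graph} we mean a hypergraph whose edges all have $r$ vertices.
It is {\it linear} if no pair of vertices lies in two edges. The {\it linear
cycle} $C^r_\ell$ is the $r$-graph obtained from a graph cycle of length $\ell$
by adding $r-2$ new vertices to each edge, with no new vertex used twice. We
write $ex_L(n,C^r_\ell)$ for the largest number of edges in a linear $r$-graph
on $n$ vertices with no copy of $C^r_\ell$.

Every graph is linear, so for $r=2$ this is the ordinary Tur\'an number of a
cycle. It is quadratic in $n$ when $\ell$ is odd, while Bondy and Simonovits
\cite{BS} showed that it is $O(n^{1+1/m})$ when $\ell=2m$. For $r\geq 3$ odd
cycles behave differently. For instance, the $(6,3)$-theorem of Ruzsa and
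Szemer\'edi \cite{RS} gives $ex_L(n,C^3_3)=o(n^2)$. Answering a question of
Kostochka, Mubayi, and Verstra\"ete, Collier-Cartaino, Graber, and Jiang
established the following bound for all lengths.

\begin{theorem}[Main theorem, \cite{CGJ}]\label{main}
Given integers $r,\ell\geq 3$, there is a constant $\alpha_{r,\ell}$ such that
for all $n$,
$$ex_L(n,C^r_\ell)\leq \alpha_{r,\ell}\, n^{1+\frac{1}{\fl{\ell/2}}}.$$
\end{theorem}

Ergemlidze, Gy\H{o}ri, and Methuku \cite{EGM} showed that the exponent is best
possible when $r=3$ and $\ell\in\{5,7,9,13\}$.

The even case of Theorem \ref{main} now has several proofs. The one in
\cite{CGJ} grows a linear tree level by level. Jiang and Yepremyan \cite{JY}
proved a supersaturation version, and Jiang, Ma, and Yepremyan \cite{JMY}
obtained a constant that is polynomial in $\ell$ for fixed $r$. The even case
also follows from Janzer's theorem on even cycles without conflicting edges
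\cite{Janzer}, which is proved by counting closed walks in an almost-regular
subgraph. For $\ell=2m+1$, the method of \cite{JMY} gives only the exponent
$1+3/m$, and the only proof of the full result that we know of is the original
one. It replaces trees by ``quasi-trees'', finds spiders in them, and runs an
induction with cases according to where the spiders are centered.

Here we prove Theorem \ref{main} by a single argument, in which the parity of
$\ell$ only sets the value of one parameter. No tree or quasi-tree is built, and
no regularization or concentration inequality is needed. We join each edge near
a fixed vertex to that vertex by an arbitrary shortest path, regard these paths
as vectors, and thin out the resulting family one coordinate at a time.

Section 2 fixes the terminology and Section 3 records three routine facts. The
proof occupies Section 4, and Section 5 has two remarks on it.

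Several ingredients are borrowed. The plan of showing that neighborhoods expand
goes back to \cite{BS}. Closing up two paths from a common vertex by a greedily
chosen path in a dense bipartite graph comes from Faudree and Simonovits
\cite{FS} and is also how cycles are found in \cite{CGJ}. Shortest linear paths
to a root are used in \cite{JMY}. Passing to a positive fraction of a partite
family in order to control its intersections is the idea behind F\"uredi's
version of the delta-system method \cite{Furedi}, which suggested our thinning
step. No result of these papers is assumed.

\section{Notation and terminology}

We identify a hypergraph with its edge set. Thus $|G|$ is the number of edges
of $G$, and $V(E)$ is the union of the edges in a set $E$. From now on
$r,\ell\geq 3$ are fixed, and
$$m=\fl{\ell/2},\qquad
b=\begin{cases} 1 & \text{if $\ell$ is odd},\\
r-1 & \text{if $\ell$ is even}.\end{cases}$$

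\subsection{Paths, positions, heads}

A {\it linear path} of length $h\geq 1$ is a sequence of $h$ edges in which
consecutive edges share exactly one vertex and all other pairs are disjoint. It
is an {\it $x,y$-path} if $x\neq y$, the vertex $x$ lies in the first edge and
no other, and $y$ lies in the last edge and no other.

An {\it ordered path} of length $h$ is a sequence $P=(P_0,\ldots,P_s)$ of
distinct vertices, where $s=h(r-1)$, such that
$\{P_{(k-1)(r-1)},\ldots,P_{k(r-1)}\}$ is an edge for each $k=1,\ldots,h$. These
$h$ edges form a linear path. We say that $P_i$ is in {\it position} $i$ and
that $P$ {\it ends at} $P_s$. The first edge $\{P_0,\ldots,P_{r-1}\}$ is the
{\it head} of $P$.

\subsection{Aligned families and good positions}

A family $\cP$ of ordered paths of the same length in a linear $r$-graph is
{\it aligned} if
\begin{itemize}
\item[(A1)] different members of $\cP$ have different heads, and
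\item[(A2)] whenever $P,Q\in\cP$ and $P_i=Q_j$, we have $i=j$.
\end{itemize}
Position $i$ is {\it good} for $\cP$ if at least one of the two maps
$$P\mapsto (P_0,P_i),\qquad P\mapsto (P_b,P_i)$$
is injective on $\cP$. By linearity and (A1), a member of an aligned family is
determined by any two vertices of its head. Hence positions $0,\ldots,r-1$ are
always good. A subfamily of an aligned family is aligned, and good positions
remain good in it.

\section{Lemmas}

\begin{lemma}\label{min-degree}
Let $d>0$. A hypergraph with $n\geq 1$ vertices and at least $dn$ edges has a
nonempty subgraph of minimum degree at least $d$.
\end{lemma}
\begin{proof}
Delete vertices of current degree less than $d$, one at a time, for as long as
possible. Fewer than $dn$ edges are lost, so some edge survives.
\end{proof}

The next lemma is the random partition argument of Erd\H{o}s and Kleitman
\cite{EK}.

\begin{lemma}\label{align}
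Let $\cP$ be a family of ordered paths of length $h\leq m$ with distinct heads
in a linear $r$-graph. Then $\cP$ has an aligned subfamily of size at least
$(rm)^{-rm}|\cP|$.
\end{lemma}
\begin{proof}
Let $s=h(r-1)$, so that $s+1\leq rm$. Give the vertices independent uniform
labels from $\{0,\ldots,s\}$, and keep $P$ if $P_i$ has label $i$ for every $i$.
The paths kept satisfy (A2), and each path is kept with probability
$(s+1)^{-(s+1)}\geq (rm)^{-rm}$.
\end{proof}

Say that an edge $e$ is {\it near} a vertex $w$ if there are edges
$e=e_1,\ldots,e_h$ with $h\leq m$ such that consecutive edges intersect and
$w\in e_h$.

\begin{lemma}\label{shortest}
In a linear $r$-graph, every edge near $w$ is the head of an ordered path of
length at most $m$ that ends at $w$.
\end{lemma}
\begin{proof}
Take $e_1,\ldots,e_h$ as above with $h$ minimum. Then non-consecutive edges are
disjoint and $w$ lies only in $e_h$. Consecutive edges are distinct, so they
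share exactly one vertex. List the vertices along this linear path, putting $w$
last.
\end{proof}

\section{Linear Tur\'an numbers of even and odd cycles}

Throughout this section, $G$ is a linear $r$-graph with no copy of $C^r_\ell$.
Our aim is to show that the edges near any vertex form a hypergraph of bounded
average degree. The absence of $C^r_\ell$ enters only through the following
lemma.

\begin{lemma}\label{cycle}
Let $\cQ$ be a nonempty aligned family of ordered paths of length $h\leq m$ in
$G$, and let $r\leq j\leq h(r-1)$. Suppose that all positions $i<j$ are good for
$\cQ$ and that all members have the same vertex $v$ in position $j$. Then some
vertex that occurs in position $0$ or $b$ lies on fewer than $3rm$ members of
$\cQ$.
\end{lemma}
\begin{proof}
Call the vertices that occur in position $0$ or $b$ {\it terminals}, and suppose
that each of them lies on at least $3rm$ members. We will find a copy of
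$C^r_\ell$.

\medskip
\noindent{\bf Claim.} If $u$ is a terminal and $R$ is a set of at most $2m$
heads of members of $\cQ$, then at least $rm$ members contain $u$ and avoid
$V(R)\setminus\{u\}$.

\medskip
\noindent{\it Proof of Claim.} Let $x\in V(R)\setminus\{u\}$. By (A2), a member
containing $u$ and $x$ has both in its head, so there is at most one such
member. As $|V(R)|\leq 2rm$, the claim follows.

\medskip
Let $g=\ce{j/(r-1)}$. Then $2\leq g\leq m$, and in every member the first edge
to contain $v$ is the $g$th. We build a linear path $R$ out of $2(m-g)+1$ heads,
starting at any terminal $y$ in position $0$. At each step, the Claim gives a
head that meets the path built so far only in its current end. We append this
head and take its other terminal as the new end. The ends alternate between
positions $0$ and $b$, and the number of steps is odd. So $R$ is a $y,z$-path
for some terminal $z$ in position $b$.

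By the Claim, there are subfamilies $\cA,\cB\subseteq\cQ$, each of size exactly
$rm$, such that the members of $\cA$ meet $V(R)$ exactly in $y$ and the members
of $\cB$ meet $V(R)$ exactly in $z$. The members of $\cA$ agree in position $0$,
and those of $\cB$ agree in position $b$. Let $i<j$. Since $i$ is good, in at
least one of $\cA$ and $\cB$ the members have pairwise distinct vertices in
position $i$. Hence at most $rm$ pairs $(P,Q)\in\cA\times\cB$ satisfy $P_i=Q_i$.
There are $(rm)^2$ pairs and only $j<rm$ values of $i$, so some pair $(P,Q)$
satisfies
\begin{equation}\label{differ}
P_i\neq Q_i\quad\text{for all } 0\leq i<j.
\end{equation}

Let $P'$ and $Q'$ consist of the first $g$ edges of $P$ and $Q$, respectively.
By (A2) and \eqref{differ}, a common vertex of $P'$ and $Q'$ has position at
least $j>(g-1)(r-1)$, so it lies in the $g$th edge of both. These two edges are
distinct, because $P_{(g-1)(r-1)}$ lies in one and not in the other. By
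linearity they share only $v$. Thus
$$V(P')\cap V(Q')=\{v\},\qquad V(P')\cap V(R)=\{y\},\qquad
V(Q')\cap V(R)=\{z\}.$$
Here $P'$ is a $y,v$-path and $R$ is a $y,z$-path.

If $\ell$ is odd, then $z=Q_1$ lies only in the head of $Q$, since $1<r-1$. So
$Q'$ is a $z,v$-path, and $P'\cup R\cup Q'$ is a linear cycle of length
$2g+2(m-g)+1=\ell$. If $\ell$ is even, then $z=Q_{r-1}$ is the vertex shared by
the first two edges of $Q'$. Deleting the head from $Q'$ leaves a $z,v$-path,
which together with $P'$ and $R$ forms a linear cycle of length $2m=\ell$.
Either way we have a contradiction.
\end{proof}

\begin{lemma}\label{sparse}
Let $c=m(6r^2m^2)^{rm}$. If $E$ is a set of edges of $G$, all near the same
vertex $w$, then $|E|\leq c\,|V(E)|$.
\end{lemma}
\begin{proof}
We may assume that $E\neq\emptyset$. For each $e\in E$, use Lemma
\ref{shortest} to choose one ordered path of length at most $m$ that has head
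$e$ and ends at $w$. At least $|E|/m$ of these paths have the same length $h$.
By Lemma \ref{align}, they include an aligned family $\cP$ of size at least
$(rm)^{-rm}|E|/m$. Let $s=h(r-1)$. Positions $0,\ldots,r-1$ are good for $\cP$.
We make the remaining positions good in increasing order, each time keeping at
least a $\frac{1}{6rm}$ fraction of the family.

Suppose that $r\leq j\leq s$ and that all positions $i<j$ are good for the
current family $\cP$. Let $\Gamma$ be the bipartite graph with parts
$$\{(P_0,P_j):P\in\cP\}\quad\text{and}\quad\{(P_b,P_j):P\in\cP\},$$
in which each $P\in\cP$ contributes the edge joining $(P_0,P_j)$ to $(P_b,P_j)$.
The parts are disjoint by (A2). Different members give different edges, since
$P_0$ and $P_b$ determine $P$.

If $|\cP|\geq 3rm\,|V(\Gamma)|$, then by Lemma \ref{min-degree}, $\Gamma$ has a
connected subgraph of minimum degree at least $3rm$. Adjacent vertices of
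$\Gamma$ have the same second coordinate, so the members of $\cP$ that give the
edges of this subgraph all agree in position $j$. They form a family $\cQ$ that
contradicts Lemma \ref{cycle}. Hence $|V(\Gamma)|>|\cP|/(3rm)$, and one part of
$\Gamma$ has more than $|\cP|/(6rm)$ vertices. For each vertex of that part,
keep one member of $\cP$ whose edge contains it, and discard all other members.
Position $j$ is now good.

After fewer than $rm$ such steps, all positions are good and $|\cP|\geq |E|/c$.
Since position $s$ is good and $P_s=w$ for every $P\in\cP$, one of the maps
$P\mapsto P_0$ and $P\mapsto P_b$ is injective on $\cP$. Both take their values
in $V(E)$, so $|\cP|\leq |V(E)|$.
\end{proof}

We can now prove Theorem \ref{main}, with an explicit constant.

\begin{theorem}\label{explicit}
For all $r,\ell\geq 3$ and $n\geq 1$, we have
$ex_L(n,C^r_\ell)\leq (2r\ell)^{r\ell}\,n^{1+\frac{1}{\fl{\ell/2}}}$.
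\end{theorem}
\begin{proof}
Let $G$ have $n$ vertices and $dn>0$ edges. By Lemma \ref{min-degree}, it has a
nonempty subgraph $G'$ of minimum degree at least $d$. Fix a vertex $w$ of $G'$
and put $B_0=\{w\}$. For $h=1,\ldots,m$, let $E_h$ be the set of edges of $G'$
that meet $B_{h-1}$, and let $B_h=V(E_h)$. Every edge of $E_h$ is near $w$.
Summing degrees over $B_{h-1}$ and applying Lemma \ref{sparse}, we get
$$d\,|B_{h-1}|\leq r|E_h|\leq rc\,|B_h|.$$
Therefore $n\geq |B_m|\geq (d/(rc))^m$, that is, $d\leq rc\,n^{1/m}$. Finally,
$rm\leq 2^{rm}$ gives
$$rc\leq (12r^2m^2)^{rm}\leq (4rm)^{2rm}\leq (2r\ell)^{r\ell},$$
and the theorem follows.
\end{proof}

\section{Concluding Remarks}

The assumption $r\geq 3$ was used once, at the end of the proof of Lemma
\ref{cycle}. For odd $\ell$, the head of a path needs two vertices, $P_0$ and
$P_1$, that lie outside the next edge. This is where odd cycles in linear
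hypergraphs part ways with odd cycles in graphs. For even $\ell$ the proof works
unchanged when $r=2$, and gives the bound of \cite{BS} with a worse constant.

For fixed $r$, the constant in Theorem \ref{explicit} is $e^{O(\ell\log\ell)}$.
For odd $\ell$ this improves on the constant $e^{\Theta(\ell^2\log\ell)}$ in the
arXiv version of \cite{CGJ}. For even $\ell$ it is weaker than the polynomial
constant of \cite{JMY}. We do not know whether the constant can be taken
polynomial in $\ell$ for odd $\ell$ as well.

\end{document}
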